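\documentclass[11pt,leqno]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{pdef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Free Extreme Values and Free Probability over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the free max-convolution is the addition law of a free probability theory over non-archimedean local fields such as $\mathbb{Q}_p$. Bounded families of matrices become asymptotically free when conjugated by independent Haar elements of $GL_N(\OO)$. The singular values of every polynomial in them have a deterministic limit, given by a matrix-valued form of the max-convolution. We also prove that a polynomial in Haar and arbitrary bounded deterministic matrices which has a bounded inverse at one point has a bounded inverse with high probability, uniformly in $N$. It follows that the eigenvalues of every polynomial in Haar and diagonal matrices have a deterministic limit. For sums the limit is explicit. Its formula combines the free max-convolution with the formula for the atoms of a free additive convolution. We conclude by relating sums of pairs of matrices to bi-free extreme values.
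\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to find a setting in which free extreme value theory describes ordinary sums, and to develop free probability in that setting.

Ben Arous and Voiculescu \cite{BV} showed that the spectral maximum of two free random variables with distribution functions $F$ and $G$ has distribution function $(F+G-1)_+$, and they classified the stable laws of this free max-convolution. Voiculescu \cite{V15} extended the operation to bi-free pairs. Huang and Wang \cite{HW} then determined the bi-free extreme value laws and their domains of attraction.

The free additive convolution is part of a much larger structure. It is the case $x+y$ of Voiculescu's asymptotic freeness theorem \cite{V91}, which governs all polynomials in randomly rotated matrices. The max-convolution is a degenerate limit of the additive one \cite[Proposition 3.5]{BV}, and it has matrix models based on the spectral order \cite{BC}. One would like to know whether it, too, is the case $x+y$ of a theorem about all polynomials.

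We show that it is, once $\mathbb{C}$ is replaced by a non-archimedean local field and the unitary group by $GL_N(\OO)$, where $\OO$ is the ring of integers. There are three main results. The first is asymptotic freeness for arbitrary bounded families of matrices (Theorem \ref{free}). It comes with a formula for the limit, and the singular value counting functions have bounded fluctuations. The second is a lower bound, independent of the dimension, for the smallest singular value of any polynomial in Haar and bounded deterministic matrices (Theorem \ref{least}). Its only hypothesis is the obviously necessary one, that such a bound holds at a single point. The third is the convergence in probability of the eigenvalue distribution of every polynomial in Haar and diagonal matrices (Theorem \ref{eigen}). This is the non-archimedean form of convergence to the Brown measure.

For sums the limits can be written down. Suppose that two diagonal matrices have limiting eigenvalue distributions $\mu$ and $\nu$, and conjugate one of them at random. The limiting eigenvalue distribution of their sum gives the disc $D(a,t)$ the mass
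\[\max_c\big(\mu(D(c,t))+\nu(D(a-c,t))-1\big)_+.\]
As $t\to0$ this becomes the Bercovici--Voiculescu formula for the atoms of $\mu\boxplus\nu$ \cite{BeV}. For sums of independent bi-invariant matrices the maximum over $c$ disappears. Both the singular values and the moduli of the eigenvalues then obey the free max-convolution.

Over $\mathbb{C}$, the single ring theorem is due to Guionnet, Krishnapur and Zeitouni \cite{GKZ}, with the invertibility estimate of Rudelson and Vershynin \cite{RV}. Eigenvalue convergence for arbitrary polynomials in Gaussian matrices, and in certain other matrices with independent entries, was obtained recently in \cite{Han1,CKMYZ,Han2}. The estimate in \cite{Han1} also assumes invertibility at one point, the origin. Over $p$-adic fields there are precise results for the cokernel and the eigenvalues of one Haar matrix \cite{FW,SVP} and for products \cite{VP,NVP}. Words in random elements of $GL_N(\mathbb{F}_q)$ are studied in \cite{EPS}. We know of no earlier treatment of general polynomials with deterministic matrix coefficients over a local field. The closest analogues of our formulas concern kernels in tracial von Neumann algebras: the description of operator-valued atoms in \cite{BBL}, and the theorem of \cite{ACSY} that free position minimizes kernels.

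Section 2 collects the notation and background. We prove the convolution formulas in Section 3 and asymptotic freeness in Section 4. Sections 5 and 6 treat the smallest singular value and the eigenvalues. Section 7 returns to free and bi-free extremes.

\section{Preliminary}
Throughout, $K$ is a non-archimedean local field of any characteristic, $\OO$ is its ring of integers, $\pi$ is a uniformizer, and $q=|\OO/\pi\OO|$. We normalize $|\pi|=1/q$ and extend the absolute value to an algebraic closure $\overline{K}$. The symbol $\log$ denotes the logarithm to base $q$, and $D(a,t)=\{z\in\overline{K}:|z-a|\leq t\}$.

The norm of a vector, a matrix or a tuple of matrices is the largest absolute value of an entry. A matrix is \emph{integral} if its norm is at most one. The isometry group of $K^N$ is the compact group $\Gamma_N=GL_N(\OO)$, and a \emph{Haar matrix} is a Haar distributed element of $\Gamma_N$. Distinct Haar matrices are always independent.

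We view an $aN\times bN$ matrix as an $a\times b$ array of $N\times N$ blocks. In products with such arrays, $U\in M_N(K)$ stands for $1\otimes U$, and a coefficient matrix such as $g\in M_a(K)$ stands for $g\otimes1_N$. These two kinds of matrices commute.

\subsection{Singular Values}
By the Smith normal form, an $m\times n$ matrix $T$ becomes diagonal after multiplication by isometries on both sides. The absolute values $s_1\geq\cdots\geq s_n$ of the diagonal entries, padded with zeros if necessary, are the \emph{singular values} of $T$. Let $\mu_T$ be their empirical measure and put
\[\rk_t(T)=\#\{i:s_i>t\}=\min\{\rank Q:\|T-Q\|\leq t\}.\]
The second expression shows that $\rk_t$ is subadditive and does not increase under multiplication by integral matrices. Define
\begin{equation}\label{H}
H(T)=\sum_i\log^+s_i=\sum_{l\geq0}\rk_{q^l}(T)=\log\big[\OO^n:\{x\in\OO^n:Tx\in\OO^m\}\big].
\end{equation}
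This functional determines the singular values, because
\begin{equation}\label{recover}
\rk_{q^l}(T)=H(\pi^lT)-H(\pi^{l+1}T),\qquad l\in\mathbb{Z}.
\end{equation}
It is subadditive, and it is unchanged by transposition and by the addition of an integral matrix.

For a nonsingular square matrix $g$ write $\ell(g)=-\log|\det g|$. If $g$ and $h$ are integral and nonsingular, then
\begin{equation}\label{gauge}
H(gTh)\leq H(T)\leq H(gTh)+\ell(g)+\ell(h).
\end{equation}
The second inequality follows from the index in \eqref{H} when $g=1$, and then in general by transposition.

\subsection{Convergence in Distribution}
A \emph{polynomial} is a matrix, possibly rectangular, whose entries are noncommutative polynomials over $K$. Some variables, denoted by $u$ or $u_i$, may occur together with their inverses. These are always evaluated in $\Gamma_N$.

\begin{pdef}
A sequence of tuples $A_N\in M_N(K)^d$ \emph{converges in distribution} if $\sup_N\|A_N\|<\infty$ and $\mu_{P(A_N)}$ converges weakly for every polynomial $P(x_1,\ldots,x_d)$.
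\end{pdef}

By \eqref{H} and \eqref{recover}, it is equivalent that $H(P(A_N))/N$ converge for every $P$. It suffices to test countably many $P$, since $K$ is separable and integral perturbations do not affect $H$. For example, bounded diagonal tuples converge in distribution whenever the joint empirical measures of their diagonal entries converge weakly on $K^d$.

We shall use Higman's linearization \cite{Hig} in the following form.

\begin{lem}\label{linear}
Let $P$ be a polynomial with coefficients in $\OO$. Multiplication on both sides by invertible polynomials over $\OO$ brings $P\oplus1_e$, for a suitable $e$, to the form
\begin{enumerate}[\quad(1)]
\item $L_1(x)+L_2(y)$, if the variables are divided into two groups $x$ and $y$;
\item $\beta(x)-u\alpha$ with $\alpha$ constant, if the variables are $x$ and $u^{\pm1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Elementary operations turn $(f+ww')\oplus1$ into $\left(\begin{smallmatrix}f&w\\-w'&1\end{smallmatrix}\right)$. Repeating this step removes all monomials of length at least two, which gives (1). In case (2) it gives $L_0(x)+uC_1+C_2u^{-1}$ with $C_1,C_2$ constant. This is the Schur complement of the invertible block $u1$ in $\left(\begin{smallmatrix}L_0+uC_1&C_2\\-1&u1\end{smallmatrix}\right)$.
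\end{proof}

Suppose that $P$ is evaluated at tuples of norm at most $R$. After rescaling the deterministic variables, we may assume that the tuples are integral and that $P=\pi^{-j}P_0$, where $j\geq0$ and $P_0$ has coefficients in $\OO$. The invertible polynomials in the lemma then evaluate to isometries. Hence the values of $P_0$ and of its linearization $L$ satisfy
\begin{equation}\label{lineq}
H(\pi^{-j}L)=H(P)+jeN,\qquad\text{and}\qquad\|L^{-1}\|=\|P_0^{-1}\|\ \text{ if $P$ is square}.
\end{equation}
Here and below, $\|T^{-1}\|=\infty$ when $T$ is singular.

\subsection{Free and Bi-free Extremes}\label{extremes}
The \emph{free max-convolution} of univariate distribution functions $F$ and $G$ is $(F+G-1)_+$. Its nondegenerate stable laws are the functions $(1+\ln G)_+$, where $G$ is a classical extreme value distribution function \cite{BV}.

We recall \cite[Theorems 8.2 and 8.3]{HW}. To a bi-free extreme value distribution function $F$ with nondegenerate marginals $F_1,F_2$ there corresponds a classical bivariate extreme value distribution function $G$ such that $F_i=(1+\ln G_i)_+$ and
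\begin{equation}\label{HWeq}
1+\ln G=F_1+F_2-F_1F_2/F\quad\text{on}\quad\{F>0\}=\{F_1>0\}\times\{F_2>0\}.
\end{equation}
The bi-free max-domain of attraction of $F$ equals the classical one of $G$, with the same normalizing constants. These facts are used only in Corollary \ref{bifree}.

\section{General Position and Convolution Formulas}
The free max-convolution expresses the fact that free projections intersect no more than their dimensions force. The next lemma is the corresponding fact for modules. Its proof is an orbit count of the kind long used for moments of random kernels and cokernels; compare \cite{FW,EPS}.

\begin{lem}\label{count}
Let $M$ and $Z$ be finite $\OO$-modules and let $\alpha,\beta:Z\to M^N$ be homomorphisms. For a submodule $S\subset M$ put $Z_S=\alpha^{-1}(S^N)\cap\beta^{-1}(S^N)$. Then
\[|\ker(\beta-W\alpha)|\geq\max_S\frac{|Z_S|}{|S|^N}\quad\text{for all }W\in\Gamma_N,\]
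whereas a Haar matrix $U$ satisfies
\[\E|\ker(\beta-U\alpha)|\leq4\sum_S\frac{|Z_S|}{|S|^N}.\]
\end{lem}

\begin{proof}
The first inequality holds because $\beta-W\alpha$ maps $Z_S$ into $S^N$.

Fix $z\in Z$. Let $S$ be generated by the coordinates of $\alpha z$, and let $d=\dim S/\pi S$, so that $d\leq N$. The group $\Gamma_N$ acts transitively on the $N$-tuples that generate $S$. Indeed, by Nakayama's lemma some $d$ coordinates of such a tuple already generate $S$, and elementary operations clear the others. Two generating $d$-tuples differ by a matrix which is invertible modulo $\pi$.

There are $|S|^N\prod_{i=0}^{d-1}(1-q^{i-N})\geq|S|^N/4$ generating tuples. Thus $\Pr[U\alpha z=\beta z]\leq4|S|^{-N}$, and this probability vanishes unless $z\in Z_S$. Now sum over $z$.
\end{proof}

Let $T_1,T_2$ be $aN\times bN$ matrices. For nonsingular $g\in M_a(\OO)$ and $h\in M_b(\OO)$, and for $c\in M_{a\times b}(K)$, define
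\[\Phi(g,h,c)=H\big(g(T_1-c)h\big)+H\big(g(T_2+c)h\big)+N\ell(g)+N\ell(h).\]
No term involves both $T_1$ and $T_2$. By \eqref{gauge} and subadditivity, all $W,W'\in\Gamma_N$ satisfy
\begin{equation}\label{upper}
H(T_1+WT_2W^{-1})\leq\Phi(g,h,c),\qquad H(T_1+WT_2W')\leq\Phi(g,h,0).
\end{equation}
Haar matrices attain the best of these bounds up to a bounded error.

\begin{thm}\label{conv}
Given $a,b$ and $j\geq0$, there are a constant $C$ and a finite set $\Omega$ of triples $(g,h,c)$ with the following property. For every $N$ and all $T_1,T_2$ of norm at most $q^j$, Haar matrices $U,V$ satisfy
\begin{enumerate}[\quad(1)]
\item $\E\,q^{\min_\Omega\Phi(g,h,c)-H(T_1+UT_2U^{-1})}\leq C$;
\item $\E\,q^{\min_\Omega\Phi(g,h,0)-H(T_1+UT_2V)}\leq C$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $M_1=(\OO/\pi^j\OO)^b$ and $M_2=(\pi^{-j}\OO/\OO)^a$. An $aN\times bN$ matrix $T$ of norm at most $q^j$ induces a map $M_1^N\to M_2^N$, whose kernel has $q^{jbN-H(T)}$ elements.

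For (1), apply Lemma \ref{count} with $M=M_1\oplus M_2$, $Z=M_1^N\times M_1^N$ and
\[\beta(x,x')=(x,T_1x),\qquad\alpha(x,x')=(x',-T_2x').\]
The kernel of $\beta-U\alpha$ is isomorphic to the kernel of $T_1+UT_2U^{-1}$ on $M_1^N$. The preimage in $K^b\oplus K^a$ of a submodule $S\subset M$ is a lattice. Choosing a block triangular basis, we can write it as
\[\{(x,y):x\in h\OO^b,\ g(y-cx)\in\OO^a\}\]
with $g,h$ integral and nonsingular. Then $\log|S|=jb-\ell(h)+\ell(g)$ and
\[\log|Z_S|=2N(jb-\ell(h))-H(g(T_1-c)h)-H(g(T_2+c)h).\]
Hence $|Z_S|/|S|^N=q^{jbN-\Phi(g,h,c)}$. The submodules of $M$ form a finite set independent of $N$, so (1) follows.

For (2), first fix $V$ and apply the lemma with $M=M_2$, $Z=M_1^N$, $\beta=T_1$ and $\alpha=-T_2V$. A submodule $S=g^{-1}\OO^a/\OO^a$ has $q^{\ell(g)}$ elements. Moreover $Z_S=Z_1\cap V^{-1}Z_2$, where $Z_i\subset M_1^N$ is the kernel of $gT_i$.

Next apply the lemma to $V$, with $M=M_1$ and with the two projections of $Z_1\times Z_2$ as $\alpha$ and $\beta$. A submodule $S'=h\OO^b/\pi^j\OO^b$ satisfies $|Z_i\cap S'^N|=|S'|^Nq^{-H(gT_ih)}$. The two applications together give
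\[\E\,q^{jbN-H(T_1+UT_2V)}\leq16\sum_{S,S'}q^{jbN-\Phi(g,h,0)}.\]
Let $\Omega$ consist of the triples that occur in either part.
\end{proof}

\section{Asymptotic Freeness}
We now pass from sums to arbitrary polynomials.

\begin{prop}\label{one}
Given a polynomial $P(x,u^{\pm1})$ and $R\geq1$, there are finitely many polynomials $Q_i(x)$, integers $m_i$ and a constant $C$ with the following property. For every $N$ and every tuple $A$ of norm at most $R$, the number $\Psi(A)=\min_i(H(Q_i(A))+m_iN)$ satisfies
\[\max_{W\in\Gamma_N}H(P(A,W))\leq\Psi(A)\qquad\text{and}\qquad\E\,q^{\Psi(A)-H(P(A,U))}\leq C.\]
\end{prop}

\begin{proof}
By Lemma \ref{linear} and \eqref{lineq}, we may assume that $P=\pi^{-j}(\beta(x)-u\alpha)$ has size $a\times b$ and that $A,\alpha,\beta$ are integral. Apply Lemma \ref{count} with $M=(\OO/\pi^j\OO)^a$ and $Z=(\OO/\pi^j\OO)^{bN}$. The kernel of $\beta(A)-W\alpha$ has $q^{jbN-H(P(A,W))}$ elements. Each submodule $S\subset M$ is the kernel of an integral matrix $g$, and then
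\[|Z_S|=q^{jbN-H(Q_S(A))},\qquad Q_S=\pi^{-j}\begin{pmatrix}g\alpha\\g\beta\end{pmatrix}.\]
Take these polynomials, with $m_S=\log|S|$.
\end{proof}

From now on $\mathbf{U}=(U_1,\ldots,U_r)$ denotes a tuple of Haar matrices.

\begin{cor}\label{max}
For each polynomial $P(x,u_1^{\pm1},\ldots,u_r^{\pm1})$ and each $R\geq1$ there is a constant $C$ such that
\[\E\,q^{H(P(A,\mathbf{W}))-H(P(A,\mathbf{U}))}\leq C\]
for all $N$, all $A$ with $\|A\|\leq R$, and all $\mathbf{W}\in\Gamma_N^r$.
\end{cor}

\begin{proof}
For $r=1$, Proposition \ref{one} gives $\E\,q^{-H(P(A,U))}\leq Cq^{-H(P(A,W))}$. Apply this to one variable at a time, regarding the other variables and their inverses as part of $A$.
\end{proof}

Thus $H(P(A,\mathbf{U}))$ differs from its maximum over $\Gamma_N^r$ by a quantity with exponential tails, uniformly in $N$. By \eqref{recover}, for each fixed $t>0$ the count $\rk_t(P(A,\mathbf{U}))$ is equally close to a deterministic integer.

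\begin{thm}\label{free}
\mbox{}
\begin{enumerate}[\quad(1)]
\item If $A_N$ converges in distribution, then almost surely so does $(A_N,U_1^{\pm1},\ldots,U_r^{\pm1})$.
\item If each of $A_N^{(1)},\ldots,A_N^{(r)}$ converges in distribution, then almost surely so does the joint tuple $(U_iA_N^{(i)}U_i^{-1})_{1\leq i\leq r}$.
\end{enumerate}
The limits are deterministic and depend only on the limits of the given tuples. In both cases the limit of $H(P)/N$ is at least the upper limit obtained from any deterministic choice of the $U_i$.
\end{thm}

\begin{proof}
We use induction on $r$. In (1), let $B_N$ consist of $A_N$ and the first $r-1$ Haar matrices with their inverses. Conditioning on $B_N$ and using Proposition \ref{one}, we get
\[\Pr\big[\,|\Psi(B_N)-H(P(B_N,U_r))|>\sqrt{N}\,\big]\leq Cq^{-\sqrt{N}}.\]
By induction, $\Psi(B_N)/N$ converges almost surely to a constant determined by the limit of $A_N$. The Borel--Cantelli lemma, applied to countably many $P$, proves (1).

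In (2), let $B_N$ consist of the first $r-1$ conjugated tuples. Lemma \ref{linear}(1) reduces the problem to $H(T_1+U_rT_2U_r^{-1})$, where $T_1$ is a polynomial in $B_N$ and $T_2$ is a polynomial in $A_N^{(r)}$. Every $\Phi(g,h,c)/N$ converges, and hence so does the minimum over $\Omega$. We conclude as before from \eqref{upper} and Theorem \ref{conv}(1).

The last assertion follows from Corollary \ref{max}.
\end{proof}

We call the limit in (2) the \emph{free product} of the given limits. Write $\mathsf{H}(P)$ for the limit of $H(P)/N$. The free product of two families $x$ and $y$ is then determined by linearization and the formula
\[\mathsf{H}\big(L_1(x)+L_2(y)\big)=\min_{g,h,c}\Big\{\mathsf{H}\big(g(L_1-c)h\big)+\mathsf{H}\big(g(L_2+c)h\big)+\ell(g)+\ell(h)\Big\}.\]

\begin{remark}
If $T$ is integral, then $H(\pi^{-1}T)$ is the rank of $T$ modulo $\pi$. Corollary \ref{max} therefore contains a statement about every finite field. The rank of a fixed polynomial in arbitrary matrices and uniformly random elements of $GL_N(\mathbb{F}_q)$ falls short of its largest possible value by a quantity with uniformly exponential tails.
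\end{remark}

\section{The Smallest Singular Value}
The results above do not exclude a few extremely small singular values, and a single one can change the eigenvalue distribution. The following theorem rules them out. Its proof uses compactness and does not give an explicit constant.

\begin{thm}\label{least}
Let $P(x,u_1^{\pm1},\ldots,u_r^{\pm1})$ be a square polynomial, and let $R\geq1$ and $\epsilon>0$. There is $t=t(K,P,R,\epsilon)$ such that the following holds for every $N$. If $\|A\|\leq R$, and $\|P(A,\mathbf{W})^{-1}\|\leq R$ for some $\mathbf{W}\in\Gamma_N^r$, then
\[\Pr\big[\,\|P(A,\mathbf{U})^{-1}\|>t\,\big]\leq\epsilon.\]
\end{thm}

Three lemmas are needed. The first shows that only boundedly many singular values are small. The second removes them by a perturbation of the Haar matrix of bounded rank. The third shows that a random perturbation of that rank works almost as well. The first proof optimizes over lattices, as in Hirai's work on Dieudonn\'e determinants \cite{Hir}.

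\begin{lem}\label{few}
Let $\alpha,\beta\in M_{nN}(\OO)$ satisfy $\|(\beta-\alpha)^{-1}\|\leq q^j$ for an integer $j$. The number $\kappa$ of singular values of $\beta-U\alpha$ below $q^{-nj}$ satisfies $\E\,q^\kappa\leq C(n,q)$.
\end{lem}

\begin{proof}
For a lattice $\Lambda\subset K^n$ put
\[Z_\Lambda=\{z\in K^{nN}:\alpha z,\beta z\in\Lambda^N\},\qquad f(\Lambda)=\log\vol(Z_\Lambda)-\log\vol(\Lambda^N).\]
Since $(\beta-\alpha)Z_\Lambda\subset\Lambda^N$, the open module $Z_\Lambda$ is a lattice and $f(\Lambda)\leq\ell(\beta-\alpha)$. Also, $f$ is integer-valued and $f(\pi\Lambda)=f(\Lambda)$.

Every lattice has the form $\Lambda=\bigoplus_i\pi^{k_i}\OO e_i$, where $k_1\leq\cdots\leq k_n$ and $(e_i)$ is a basis of $\OO^n$. Among the maximizers of $f$, choose one for which $k_n-k_1$ is least. We claim that $k_{s+1}-k_s\leq j$ for all $s$.

Suppose that $k_{s+1}-k_s>j$, and obtain $\Lambda'$ by increasing $k_1,\ldots,k_s$ by one. Lift an $\mathbb{F}_q$-basis of $Z_\Lambda/Z_{\Lambda'}$ to $z_1,\ldots,z_d$. Any nontrivial $K$-linear combination of these vectors can be rescaled to a vector $z\in Z_\Lambda\setminus Z_{\Lambda'}$. One of $\alpha z,\beta z$ then has norm at least $q^{-k_s}$, and so does $z$. Therefore
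\[\|(\beta-\alpha)z\|\geq q^{-k_s-j}>q^{-k_{s+1}}.\]
In the basis $(e_i)$, the last $n-s$ blocks of $(\beta-\alpha)z$ have norm at most $q^{-k_{s+1}}$. Hence its first $s$ blocks do not all vanish. It follows that $d\leq sN$, so $f(\Lambda')-f(\Lambda)=sN-d\geq0$. This contradicts the choice of $\Lambda$ and proves the claim.

After rescaling $\Lambda$, we have
\begin{equation}\label{compare}
\pi^{(n-1)j}\OO^n\subset\Lambda\subset\OO^n,\qquad Z_\Lambda\subset\pi^{-j}\OO^{nN}.
\end{equation}
Apply Lemma \ref{count} to $M=\Lambda/\pi\Lambda$ and $Z=Z_\Lambda/\pi Z_\Lambda$. For $S=\Lambda''/\pi\Lambda$ we have $|Z_S|/|S|^N=q^{f(\Lambda'')-f(\pi\Lambda)}\leq1$. Thus the dimension $\kappa'$ of the kernel of $\beta-U\alpha$ on $Z$ satisfies $\E\,q^{\kappa'}\leq C(n,q)$.

Lifting a basis of a complement of this kernel, we obtain a subspace of $K^{nN}$ of codimension $\kappa'$. On it, $\beta-U\alpha$ is isometric for the norms with unit balls $Z_\Lambda$ and $\Lambda^N$. By \eqref{compare}, its vectors satisfy $\|(\beta-U\alpha)z\|\geq q^{-nj}\|z\|$. Hence $\kappa\leq\kappa'$.
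\end{proof}

The difficulty in the next lemma is that the same $Y$ acts on all $n$ blocks. The path constructed at the end of the proof is modeled on the augmentation by Wong sequences in \cite{IKQS}.

\begin{lem}\label{repair}
Given $n,k$ and $R$, there is $m$ such that the following holds for every $N$. Let $G\in M_{nN}(K)$ and $X\in M_N(K)$ have norm at most $R$, and suppose that $1+XG$ has at most $k$ singular values below $1/R$. Then some $Y\in\pi M_N(\OO)$ of rank at most $m$ satisfies
\[\|(1+(X+Y)G)^{-1}\|\leq m.\]
\end{lem}

\begin{proof}
Suppose not, and let $(N_i,G_i,X_i)$ be a counterexample for $m=i$.

\emph{Step 1: passage to an ultraproduct.}
Fix a free ultrafilter $\omega$ on $\mathbb{N}$. Let $\V$ and $\M$ be the spaces of bounded sequences in $K^{N_i}$ and $M_{N_i}(K)$, modulo the sequences that tend to zero along $\omega$. The algebra $\M$ acts faithfully on $\V$. Since $K$ is locally compact, $v^\T u=\lim_\omega v_i^\T u_i$ defines a nondegenerate $K$-valued bilinear form on $\V$. The elements $uv^\T$ span an ideal $\F$ of $\M$. Call $T\in M_n(\M)$ \emph{Fredholm} if it is invertible modulo $M_n(\F)$.

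If $T$ has a one-sided inverse modulo $M_n(\F)$, then $T_i$ or its transpose is uniformly bounded below on a subspace of bounded codimension, for $\omega$-almost all $i$. So all but boundedly many singular values of $T_i$ are bounded away from zero. Conversely, assume this last property. In the Smith forms of the $T_i$, replace by $1$ those exceptional diagonal entries whose $\omega$-limit is zero. This gives
\begin{equation}\label{factor}
T=T_0(1-e),\qquad T_0\text{ invertible},\quad e=e^2\in M_n(\F).
\end{equation}
In particular $T$ is Fredholm and $\ker T=e\V^n$. We record two consequences.
\begin{enumerate}[\quad(a)]
\item An element with a one-sided inverse modulo $M_n(\F)$ is Fredholm, and an injective Fredholm element is invertible.
\item If $T$ is invertible and $Q\in M_n(\F)$, then $T+cQ$ is invertible for all but finitely many $c\in K$.
\end{enumerate}
Here (b) follows from (a), since $T^{-1}Q$ has finite rank and hence finitely many eigenvalues.

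Our sequences define $G\in M_n(\M)$ and $X\in\M$ for which $1+XG$ is Fredholm. We shall prove the following statement by induction on $n$.
\begin{equation}\label{claim}
\text{If $1+XG$ is Fredholm, then $1+(X+Y)G$ is invertible for some $Y\in\F$.}
\end{equation}
By (b), such a $Y$ can be rescaled to have norm less than one. It is then represented by matrices $Y_i\in\pi M_{N_i}(\OO)$ of bounded rank. The inverses of $1+(X_i+Y_i)G_i$ are uniformly bounded for $\omega$-almost all $i$, which is the desired contradiction.

\emph{Step 2: the reducible case.}
Call $G$ \emph{reducible} if, in some basis of $K^n$, it is block upper triangular modulo $\F$ with two nonempty diagonal blocks. In this case choose an idempotent $p\in\F$ such that $1-p$ annihilates the lower left block from the left. Then $\widetilde{G}=(1-p)G$ is exactly block triangular, and $1+X\widetilde{G}$ is Fredholm. Its two diagonal blocks have one-sided inverses modulo $\F$, so they are Fredholm by (a).

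By induction, these blocks are made invertible by perturbations $Y_1,Y_2\in\F$ respectively. By (b), some $Y'=(1-c)Y_1+cY_2$ works for both. Then $1+(X+Y')(1-p)G$ is invertible, which proves \eqref{claim}.

\emph{Step 3: the irreducible case.}
Suppose that $G$ is not reducible, as is automatic when $n=1$. Replace $X$ by an element of $X+\F$ for which the kernel of $T=1+XG$ has least dimension. We assume that this kernel is nonzero and derive a contradiction.

Write $T$ as in \eqref{factor} and put $G'=GT_0^{-1}$. Modulo $\F$ we have
\[1-XG'=T^{-1},\qquad G=G'(1-XG')^{-1}.\]
If $G'$ were reducible, then by (a) the diagonal blocks of $1-XG'$ would be invertible modulo $\F$. Its inverse would then be block triangular, and $G$ would be reducible. So $G'$ is not reducible.

By \eqref{factor} there are nonzero $x_0,\xi\in\V^n$ with $Tx_0=0$ and $\xi^\T T=0$. The vector $y=Gx_0$ is nonzero, because $x_0=-Xy$. Let $Y\in\F$ and let $c\neq0$ be small. Every $x\in\ker(T+cYG)$ satisfies
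\[x=(1+cT_0^{-1}YG)^{-1}ex\qquad\text{and}\qquad\xi^\T YGx=0.\]
Thus $x\mapsto ex$ injects $\ker(T+cYG)$ into $\ker T$, and by minimality it is onto. Hence $\xi^\T YG(1+cT_0^{-1}YG)^{-1}x_0=0$ for all small $c\neq0$. Expanding this rational function of $c$ gives
\begin{equation}\label{vanish}
\xi^\T Y(G'Y)^ly=0\qquad\text{for all }Y\in\F\text{ and }l\geq0.
\end{equation}

\emph{Step 4: a perturbation that violates \eqref{vanish}.}
For $u,v\in\V$, let $v^\T G'u\in M_n(K)$ be computed entry by entry. For a finite set $E\subset\V$, let $\mathfrak{a}_E$ be the span of these matrices over $u,v\in E^\perp$. Choose $E$ so that $\mathfrak{a}=\mathfrak{a}_E$ has least dimension. Then $\mathfrak{a}_{E'}=\mathfrak{a}$ for every finite $E'\supset E$.

If $B\in\M$ satisfies $v^\T Bu=0$ for all $u,v\in E^\perp$, then $B\in\F$. Indeed, $(1-p)^\T B(1-p)=0$ for an idempotent $p\in\F$ with kernel $E^\perp$. A nonzero proper $\mathfrak{a}$-invariant subspace of $K^n$ would therefore make $G'$ reducible. So no such subspace exists.

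Choose $v_0,u_*\in\V$ such that the column $y_0=v_0^\T y$ and the row $\xi_0=\xi^\T u_*$ are nonzero. The vectors $a_l\cdots a_1y_0$, with $l\geq0$ and $a_s\in\mathfrak{a}$, span a nonzero invariant subspace and hence all of $K^n$. Thus, for some $l\geq0$, the multilinear form $\xi_0a_l\cdots a_1y_0$ is not identically zero on $\mathfrak{a}^l$. Put $u_l=u_*$. For $s=1,\ldots,l$ in turn, choose $u_{s-1}$ and $v_s$ so that
\begin{enumerate}[\quad(i)]
\item $v_s^\T y=0$;
\item $v_s^\T G'u=0$ and $v^\T G'u_{s-1}=0$ for all previously chosen $u$ and $v$;
\item the form remains nonzero after the substitution $a_s=v_s^\T G'u_{s-1}$.
\end{enumerate}
Conditions (i) and (ii) hold whenever $u_{s-1},v_s\in(E')^\perp$, for a suitable finite set $E'\supset E$. Condition (iii) can then be met because $\mathfrak{a}_{E'}=\mathfrak{a}$.

By construction, $v_t^\T G'u_s=0$ unless $t=s+1$ or $(t,s)=(0,l)$. For $Y=\sum_{s=0}^lu_sv_s^\T$, the left side of \eqref{vanish} equals
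\[\sum_{i_0,\ldots,i_l}(\xi^\T u_{i_l})(v_{i_l}^\T G'u_{i_{l-1}})\cdots(v_{i_1}^\T G'u_{i_0})(v_{i_0}^\T y).\]
A nonzero term must have $i_0=0$, and then $i_s=s$ for all $s$. The sum is therefore $\xi_0a_l\cdots a_1y_0\neq0$. This contradiction shows that $T$ is injective, and \eqref{claim} follows from (a).
\end{proof}

The last lemma is an elementary ultrametric counterpart of the Carbery--Wright inequality \cite{CW}.

\begin{lem}\label{ball}
Let $\varphi$ be a commutative polynomial over $K$ of degree at most $d$, in any number of variables, which equals $1$ at some integral point $w_*$. If $w$ is a uniformly distributed integral point and $0<\delta<1$, then $\Pr[|\varphi(w)|\leq\delta]\leq2d\,\delta^{1/d}$.
\end{lem}

\begin{proof}
Realize $w$ as $w_*+cw'$, where $w'$ is uniform and $c$ is an independent uniform element of $\OO^\times$. For fixed $w'$, write $\varphi(w_*+cw')=\prod_{i=1}^d(1-\gamma_ic)$ with $\gamma_i\in\overline{K}$. If this product has absolute value at most $\delta$, then some factor has absolute value at most $\delta^{1/d}$. For that factor, $|\gamma_i|=1$ and $c\in D(\gamma_i^{-1},\delta^{1/d})$. Each of these events has probability at most $2\delta^{1/d}$.
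\end{proof}

As in \cite{RV}, we finish by perturbing the Haar matrix without changing its law.

\begin{proof}[Proof of Theorem \ref{least}]
We may replace the $W_i$ by the $U_i$ one at a time, using the bound from each step as the next value of $R$. So it suffices to treat $r=1$. By Lemma \ref{linear} and \eqref{lineq}, we may assume that $P(A,U)=\beta-U\alpha$ with $\alpha,\beta\in M_{nN}(\OO)$. Replacing $U$ by $UW$ and absorbing $W$ into $\alpha$, we may also assume that $W=1$. Thus $\|(\beta-\alpha)^{-1}\|\leq q^j$, where $n$ and $j$ depend only on $P$ and $R$. Put $G=-\alpha(\beta-\alpha)^{-1}$. Then
\[(\beta-U\alpha)(\beta-\alpha)^{-1}=1+(U-1)G=:T(U),\]
and it is enough to bound $\|T(U)^{-1}\|$.

By Lemma \ref{few} and $\|\beta-\alpha\|\leq1$, there is $k=k(n,q,\epsilon)$ such that, with probability at least $1-\epsilon/2$, the matrix $T(U)$ has at most $k$ singular values below $q^{-nj}$. Fix such a $U$. Lemma \ref{repair} supplies $m=m(K,n,j,k)$ and $Y_*\in\pi M_N(\OO)$ of rank at most $m$ with $\|T(U+Y_*)^{-1}\|\leq m$.

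Let $Y=\pi\sum_{s=1}^mu_sv_s^\T$, where the vectors are uniform in $\OO^N$ and independent of each other and of $U$. By the Smith form, $Y_*$ is a possible value of $Y$. Write
\[T(U+Y)=T(U+Y_*)(1+Q),\qquad Q=T(U+Y_*)^{-1}(Y-Y_*)G.\]
The matrix $Q$ has rank at most $2mn$ and norm at most $mq^j$. Expansion in principal minors shows that $\det(1+Q)$ is a polynomial of degree at most $4mn$ in the vectors $u_s,v_s$. It equals $1$ when $Y=Y_*$. By Lemma \ref{ball}, there is $\delta=\delta(m,n,\epsilon)>0$ such that $|\det(1+Q)|\geq\delta$ with probability at least $1-\epsilon/2$. On this event,
\[\|(1+Q)^{-1}\|\leq q^{H(1+Q)}/\delta=q^{H(Q)}/\delta\leq(mq^j)^{2mn}/\delta.\]
We have thus bounded $\|T(U+Y)^{-1}\|$, independently of $N$, with probability at least $1-\epsilon$.

Finally, Haar measure on $\Gamma_N$ is the normalized restriction of additive Haar measure, and $\Gamma_N+\pi M_N(\OO)=\Gamma_N$. So $U+Y$ is itself a Haar matrix.
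\end{proof}

\begin{cor}\label{det}
Under the hypotheses of Theorem \ref{least}, there is $c=c(K,P,R,\epsilon)>0$ such that, with probability at least $1-2\epsilon$,
\[|\det P(A,\mathbf{U})|\geq c\max_{\mathbf{W}\in\Gamma_N^r}|\det P(A,\mathbf{W})|.\]
\end{cor}

\begin{proof}
Every $nN\times nN$ matrix $T$ satisfies $\log|\det T|\leq H(\pi^{-j}T)-jnN$, with equality if $\|T^{-1}\|\leq q^j$. Choose $j$ with $q^j\geq t$, and apply Corollary \ref{max} to $\pi^{-j}P$.
\end{proof}

\section{Limit Theorems for Eigenvalues}
The eigenvalues of a matrix over $K$ lie in $\overline{K}$, which is not locally compact. We describe their distribution by counting them in discs. This amounts to weak convergence on the Berkovich line \cite{BR}, although that language will not be needed.

\begin{thm}\label{eigen}
Let $A_N$ converge in distribution, let $P$ be a $1\times1$ polynomial, and let $\lambda_1,\ldots,\lambda_N$ be the eigenvalues of $X_N=P(A_N,\mathbf{U})$. Suppose that the matrices in $A_N$ are diagonal or, more generally, that
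\begin{equation}\label{hyp}
\sup_N\,\inf_{\mathbf{W}\in\Gamma_N^r}\|(P(A_N,\mathbf{W})-z)^{-1}\|<\infty\qquad\text{for every }z\in\overline{K}\setminus K.
\end{equation}
Then for every $a\in\overline{K}$, the measure $N^{-1}\sum_i\delta_{|\lambda_i-a|}$ converges weakly in probability to a deterministic measure $\sigma_a$. The limit depends only on $P$, $a$ and the limit of $A_N$.
\end{thm}

\begin{proof}
For diagonal tuples, the choice $\mathbf{W}=(1,\ldots,1)$ gives \eqref{hyp} with the bound $1/\dist(z,K)$. We therefore assume \eqref{hyp}, and follow Girko's method of logarithmic potentials \cite{Gir}. Put $w_N(z)=N^{-1}\log|\det(X_N-z)|$.

Fix $z\notin K$ and a basis of $K(z)$ over $K$. As a $K$-linear map on $K(z)^N$, the matrix $X_N-z$ is the value $T_N$ of a fixed square polynomial in $(A_N,\mathbf{U})$, and
\[w_N(z)=\int\log t\,d\mu_{T_N}(t).\]
The norms of $T_N^{-1}$ and $(X_N-z)^{-1}$ are comparable, uniformly in $N$ and $\mathbf{U}$. By Theorem \ref{free}, $\mu_{T_N}$ converges almost surely to a deterministic measure $\mu_z$. By Theorem \ref{least}, with probability arbitrarily close to one it is supported in a compact subset of $(0,\infty)$ that does not depend on $N$. Consequently $\mu_z$ is supported in such a set, and
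\begin{equation}\label{potential}
w_N(z)\to w(z):=\int\log t\,d\mu_z(t)\qquad\text{in probability}.
\end{equation}

Now fix $a\in\overline{K}$ and $\rho\in q^{\mathbb{Q}}$, and put
\[I_N(a,\rho)=\frac1N\sum_i\log\max\{|\lambda_i-a|,\rho\}.\]
Let $K'\neq K$ be a finite extension containing $a$ and an element of absolute value $\rho$, and let $q'$ be the size of its residue field. Let $dz$ be the uniform probability measure on $D(a,\rho)\cap K'$. It gives $K$ measure zero. For any $\lambda\in\overline{K}$, the function
\[\Delta(z)=\log\max\{|\lambda-a|,\rho\}-\log|\lambda-z|\]
is nonnegative. For an integer $l\geq0$, the set $\{\Delta>l\}$ lies in an open disc of radius $\rho q^{-l}$, so its measure is at most $(q')^{-l-1}$. Hence $\int\Delta\,dz\leq1/(q'-1)$ and $\int\Delta^2\,dz\leq3$. Averaging over the eigenvalues yields
\begin{equation}\label{average}
w_N(z)\leq I_N(a,\rho),\qquad I_N(a,\rho)-\int w_N\,dz\leq\frac1{q'-1}.
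\end{equation}

Since the $I_N(a,\rho)$ are uniformly bounded, the $w_N$ are bounded in $L^2(\Pr\times dz)$. Thus \eqref{potential} holds in $L^1(\Pr\times dz)$. As $q'$ can be taken arbitrarily large, \eqref{average} shows that $I_N(a,\rho)$ converges in probability to the constant
\[I(a,\rho)=\lim_{q'\to\infty}\int w\,dz.\]

The function $s\mapsto I_N(a,q^s)$ is convex, and its right derivative is the proportion of eigenvalues in $D(a,q^s)$. Convergence at rational $s$ implies convergence of these derivatives outside a countable set. The numbers $|\lambda_i-a|$ are uniformly bounded, so the theorem follows. The limit is characterized by
\[\int\log\max\{t,\rho\}\,d\sigma_a(t)=I(a,\rho).\qedhere\]
\end{proof}

Some hypothesis beyond convergence in distribution is necessary. The nilpotent Jordan block and the cyclic shift differ by a matrix of rank one, yet their eigenvalues have moduli $0$ and $1$ respectively.

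\begin{remark}\label{generic}
Suppose that $w(z)$ takes a single value $w_0$ at all $z\in D(a,\rho)$ with $\dist(z,K)\geq\rho$. Then $I(a,\rho)=w_0$. Indeed, the remaining points lie in at most $q$ open discs of radius $\rho$, so they have $dz$-measure at most $q/q'$. By \eqref{average}, $I(a,\rho)-w(z)$ is nonnegative almost everywhere and has mean at most $1/(q'-1)$. Now let $q'\to\infty$.
\end{remark}

We next compute the limit for sums. Measures on $K$ are regarded as measures on $\overline{K}$.

\begin{thm}\label{sum}
Let $A_N,B_N$ be uniformly bounded diagonal matrices whose empirical eigenvalue distributions converge weakly to measures $\mu,\nu$ on $K$. Then for $X_N=A_N+UB_NU^{-1}$, every $a\in\overline{K}$ and every $t>0$,
\begin{equation}\label{disc}
\sigma_a([0,t])=\max_{c\in K}\big(\mu(D(c,t))+\nu(D(a-c,t))-1\big)_+.
\end{equation}
\end{thm}

\begin{proof}
Denote the right side by $F_a(t)$, and its analogue for the empirical measures by $F_{a,N}(t)$. These are nondecreasing right-continuous step functions on $(0,\infty)$, and they vanish for $t<\dist(a,K)$. Discs meet $K$ in sets that are open and closed, and only finitely many discs of radius $t$ are relevant. Hence $F_{a,N}(t)\to F_a(t)$.

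Fix $z\notin K$ and $W\in\Gamma_N$. Subadditivity over the local field $K(z)$ gives
\[\rk_t(A_N+WB_NW^{-1}-z)\leq\rk_t(A_N-c)+\rk_t(B_N-(z-c)).\]
So at least $NF_{z,N}(t)$ singular values of $A_N+WB_NW^{-1}-z$ are at most $t$. We show that one permutation matrix $W$ gives equality for all $t$.

Let $x_i$ and $y_i$ be the diagonal entries of $A_N$ and $z-B_N$, with the $y_i$ ordered so as to maximize $\sum_i|x_i-y_i|$. If no pair satisfies $|x_i-y_i|\leq t$, equality is clear. Otherwise fix such a pair and put $D=D(x_i,t)$. Suppose that some pair $x_k,y_k$ lies entirely outside $D$. Then both $|x_i-y_k|$ and $|x_k-y_i|$ exceed $t$, and the larger of them is at least $|x_k-y_k|$. Exchanging $y_i$ and $y_k$ would increase the sum. Thus every pair meets $D$. The pairs at distance at most $t$ are therefore exactly those contained in $D$, and their number is
\[\#\{k:x_k\in D\}+\#\{k:y_k\in D\}-N\leq NF_{z,N}(t).\]

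It follows that
\[\max_W\frac1N\log|\det(A_N+WB_NW^{-1}-z)|=\int\log t\,dF_{z,N}(t).\]
Corollary \ref{det}, applied to the matrices $T_N$ of the preceding proof, gives $w(z)=\int\log t\,dF_z(t)$.

Finally, let $z\in D(a,\rho)$ with $\dist(z,K)\geq\rho$. Then $F_z$ vanishes on $(0,\rho)$ and agrees with $F_a$ on $[\rho,\infty)$. By Remark \ref{generic}, $I(a,\rho)=\int\log\max\{t,\rho\}\,dF_a(t)$, which proves \eqref{disc}.
\end{proof}

The analogue of the single ring theorem takes a particularly simple form.

\begin{cor}\label{ring}
If the matrices $D_N\in M_N(K)$ are uniformly bounded and $\mu_{D_N}\to\mu$ weakly, then the empirical measure of the moduli of the eigenvalues of $UD_NV$ converges to $\mu$ in probability.
\end{cor}

\begin{proof}
By the Smith form, we may assume that $D_N$ is diagonal and that its entries $d_i$ are zero or powers of $\pi$. Then $D_N$ converges in distribution. Let $|z|\leq\rho\leq\dist(z,K)$, so that $|d_i-z|=\max\{|d_i|,\rho\}$. Bounding a determinant by the product of the norms of its rows, we obtain
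\[|\det(WD_NW'-z)|=|\det(D_N-z(W'W)^{-1})|\leq\prod_i\max\{|d_i|,\rho\},\]
with equality for $W=W'=1$. Corollary \ref{det} and Remark \ref{generic} now give $I(0,\rho)=\int\log\max\{t,\rho\}\,d\mu(t)$.
\end{proof}

\section{Extreme Value Theory over Local Fields}
We now recover the max-convolution, in any number of variables. For a tuple $X=(X_1,\ldots,X_d)$ in $M_N(K)$ and $\mathbf{s}\in\mathbb{Z}^d$, let $X[\mathbf{s}]$ be the $dN\times N$ block column with blocks $\pi^{s_i}X_i$. Put
\[F_X(\mathbf{s})=1-N^{-1}\rk_1(X[\mathbf{s}]),\]
and extend $F_X$ to $\mathbb{R}^d$ by taking integer parts. When $d=1$, this is the distribution function of the logarithms of the singular values. For a diagonal tuple, it is the joint distribution function of the logarithms of the absolute values of the diagonal entries. Mass at $-\infty$ is allowed. Since heavy tails matter in extreme value theory, the next theorem does not assume bounded norms.

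\begin{thm}\label{maxconv}
Let $X_N,Y_N$ be $d$-tuples whose components have tight singular value distributions. If $F_{X_N}\to F$ and $F_{Y_N}\to G$ pointwise, then almost surely
\[F_{X_N+UY_NV}\to(F+G-1)_+\qquad\text{pointwise}.\]
\end{thm}

\begin{proof}
Fix $\mathbf{s}\in\mathbb{Z}^d$, and put $T_1=X_N[\mathbf{s}]$, $T_2=Y_N[\mathbf{s}]$ and $T=T_1+UT_2V$. By subadditivity,
\[\theta_l:=\min\{N,\rk_{q^l}(T_1)+\rk_{q^l}(T_2)\}\geq\rk_{q^l}(T).\]
We must show that $\theta_0-\rk_1(T)=o(N)$ almost surely. By tightness, changing each $T_i$ by a matrix of rank at most $\epsilon N$ makes its norm bounded independently of $N$. This changes $\theta_0-\rk_1(T)$ by at most $4\epsilon N$, so we may assume bounded norms.

Given $g,h$, put $k=\ell(g)+\ell(h)$. The matrices $\pi^{\ell(g)}g^{-1}$ and $\pi^{\ell(h)}h^{-1}$ are integral, so
\[H(gT_ih)\geq H(\pi^kT_i)=\sum_{l\geq k}\rk_{q^l}(T_i).\]
Hence $\Phi(g,h,0)\geq\sum_{l\geq0}\theta_l$, and
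\[0\leq\theta_0-\rk_1(T)\leq\sum_{l\geq0}\big(\theta_l-\rk_{q^l}(T)\big)\leq\min_\Omega\Phi(g,h,0)-H(T).\]
Theorem \ref{conv}(2) and the Borel--Cantelli lemma complete the proof.
\end{proof}

\begin{cor}
Suppose in addition that $d=1$ and that $X_N,Y_N$ are uniformly bounded. Let $\lambda_i$ be the eigenvalues of $U_1X_NV_1+U_2Y_NV_2$. Then the empirical distribution of the numbers $\log|\lambda_i|$ converges in probability to the free max-convolution $(F+G-1)_+$.
\end{cor}

\begin{proof}
The sum has the law of $UD_NV$, where $D_N$ is its Smith form and $U,V$ are Haar matrices independent of the sequence $(D_N)$. Theorem \ref{maxconv} identifies the almost sure limit of $\mu_{D_N}$. Condition on this sequence and apply Corollary \ref{ring}.
\end{proof}

The limit theorems of \cite{BV}, applied to laws on $\mathbb{Z}$, are therefore limit theorems for sums of independent bi-invariant matrices over $K$. For $d=2$, the operation in Theorem \ref{maxconv} is not the bi-free max-convolution, although it acts in the same way on the marginals. Their limit laws are related as follows.

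\begin{cor}\label{bifree}
Let $X_N$ be pairs as in Theorem \ref{maxconv}, and suppose that $F_{X_N}$ converges to the distribution function $F_0$ of a law on $\mathbb{Z}^2$. Assume that $F_0$ lies in the bi-free max-domain of attraction of a law $F$ with nondegenerate marginals, with normalizing constants $a_n,b_n,c_n,d_n$. Let $F^{(n)}$ be the almost sure limit, as $N\to\infty$, of $F_S$ for $S=\sum_{i=1}^nU_iX_NV_i$. Then, as $n\to\infty$,
\[F^{(n)}(a_nx_1+b_n,c_nx_2+d_n)\to\Big(F_1+F_2-\frac{F_1F_2}{F}\Big)_+(x_1,x_2),\]
where the right side is read as zero on $\{F=0\}$.
\end{cor}

\begin{proof}
Subadditivity of $\rk_t$ shows that sums preserve tightness. Iterating Theorem \ref{maxconv} therefore gives $F^{(n)}=(1-n(1-F_0))_+$. Let $G$ be associated with $F$ as in Section \ref{extremes}. Then $F_0^n(a_nx_1+b_n,c_nx_2+d_n)\to G(x_1,x_2)$ at every point, since $G$ is continuous. Equivalently,
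\[n\big(1-F_0(a_nx_1+b_n,c_nx_2+d_n)\big)\to-\ln G(x_1,x_2)\in[0,\infty].\]
The required limit is thus $(1+\ln G)_+$. On $\{F>0\}$ it has the stated form by \eqref{HWeq}. Elsewhere it vanishes, because one marginal of $G$ is at most $e^{-1}$.
\end{proof}

\end{document}
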